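\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\simfin}{\sim_{\mathrm{fin}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[The finite part of operator $K$-theory]{A short proof of the rank
bounds for the finite part of operator $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Samurka\c{s}'s theorem on the finite part of the
$K$-theory of group $C^*$-algebras. The lower bound for the rank comes from one
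estimate in the group ring. The statement about the assembly map then follows
formally, by applying the lower bound to direct powers of the group. No smooth
subalgebras, Schatten ideals, cyclic cocycles or elliptic operators are used.
The proof also covers the reduced assembly map and conjugacy classes of
subexponential growth.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the main theorem of Samurka\c{s}
\cite[Theorem 1.7]{Sam}. That theorem has two halves. The first bounds the rank
of the part of $K_0(C^*G)$ that comes from the finite order elements of a group
$G$. The second locates these classes relative to the image of the assembly
map. By the work of Weinberger and Yu \cite{WY}, such information measures the
non-rigidity of manifolds with fundamental group $G$.

Let $G$ be a countable group, and let $G^{fin}$ be its set of finite order
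elements. An element $g$ of order $d$ determines the projection
\[
p_g=\frac{1+g+\cdots+g^{d-1}}{d}\in\mathbb{C}G .
\]
We write $g\simfin h$, and call $g$ and $h$ equivalent, if the subgroups
$\langle g\rangle$ and $\langle h\rangle$ are conjugate. Since the support of
$p_g$ is $\langle g\rangle$, this says that $p_g$ and $p_h$ are conjugate by an
element of $G$. Put $\mathcal{F}_G=|G^{fin}/{\simfin}|$.

Let $A$ be the maximal algebra $C^*G$ or the reduced algebra $C^*_rG$. For
$S\subseteq G^{fin}$, let $K_0^S(A)$ be the subgroup of $K_0(A)$ generated by
the classes $[p_g]$ with $g\in S$. These classes depend only on the equivalence
class of $g$. For $S=G^{fin}$ we get the finite part $K_0^{fin}(A)$. We denote
the assembly map by
\[
\mu_A:K_0^G(EG)\rightarrow K_0(A),
\]
where $EG$ is the universal space for free and proper actions. The reduced
assembly map is the maximal one followed by the canonical map
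$K_0(C^*G)\rightarrow K_0(C^*_rG)$.

\begin{Def}
A set $S\subseteq G^{fin}$ is \emph{independent} if, for pairwise inequivalent
$g_1,\ldots,g_s\in S$, the classes $[p_{g_1}],\ldots,[p_{g_s}]$ are always
$\mathbb{Z}$-linearly independent in $K_0(C^*_rG)$.
\end{Def}

Our first result reduces the question about the assembly map to independence in
the direct powers of $G$. It needs no growth condition.

\begin{Th}\label{framework}
Let $G$ be a countable group and let $e\in S\subseteq G^{fin}$. Suppose that
$S^n$ is an independent subset of $G^n$ for every $n\geq1$. Then, for $A=C^*G$
and for $A=C^*_rG$,
\[
\Image\mu_A\cap K_0^S(A)=\mathbb{Z}[1]
\qquad\text{and}\qquad
\Image\mu_A\cap K_0^{S\setminus\{e\}}(A)=\{0\}.
\]
\end{Th}

Now let $G$ be finitely generated. Write $B_l$ for the ball of radius $l$ around
$e$ in a word metric, and $C(h)$ for the conjugacy class of $h$.

\begin{Def}
Let $G^{pol}$ be the set of $h\in G$ for which $|C(h)\cap B_l|$ is bounded by a
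polynomial in $l$. Let $G^{sub}\supseteq G^{pol}$ be the set of $h\in G$ for
which $\lim_{l\to\infty}|C(h)\cap B_l|^{1/l}=1$. Put
\[
\mathcal{F}^{pol}_G=|(G^{fin}\cap G^{pol})/{\simfin}|,\qquad
\mathcal{F}^{sub}_G=|(G^{fin}\cap G^{sub})/{\simfin}|.
\]
\end{Def}

These sets do not depend on the word metric. Counting in spheres, as is done in
\cite{Sam}, gives the same set $G^{pol}$. The main theorem is the following.

\begin{Th}\label{main}
Let $G$ be a finitely generated group. Then
\[
\mathcal{F}^{pol}_G\leq\mathcal{F}^{sub}_G\leq\rank K_0^{fin}(C^*_rG)
\leq\rank K_0^{fin}(C^*G)\leq\mathcal{F}_G .
\]
Moreover, let $S$ be $G^{fin}\cap G^{pol}$ or $G^{fin}\cap G^{sub}$, and let $A$
be $C^*G$ or $C^*_rG$. Then
\[
\Image\mu_A\cap K_0^S(A)=\mathbb{Z}[1]
\qquad\text{and}\qquad
\Image\mu_A\cap K_0^{S\setminus\{e\}}(A)=\{0\}.
\]
\end{Th}

\begin{Rem}
The theorem of \cite{Sam} is the case $S=G^{fin}\cap G^{pol}$, $A=C^*G$, with
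one necessary correction. As printed, it asserts that
$\Image\mu_A\cap K_0^S(A)=\{0\}$ without excluding $e$ from $S$. This fails for
every group, because $[p_e]=[1]\neq0$ is the image of the class of a point. The
identity is excluded in the conjecture of Weinberger and Yu \cite{WY}, and also
when the theorem is applied in \cite{Sam}. Theorem~\ref{main} gives that
intended statement, and shows that the multiples of $[1]$ are the only
exceptions to the printed one.
\end{Rem}

The earlier proofs extend the trace $\tau_h$, which sums the coefficients over
$C(h)$, to a dense subalgebra that is closed under holomorphic functional
calculus. Gong \cite{Gong} does so for groups with property (RD). Samurka\c{s}
removes that hypothesis with an algebra built from dominating functions,
following Roe and Engel. Xie and Yu \cite[Section 2]{XY} give the shortest
extension argument that we know, which rests on the Connes--Moscovici algebra
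\cite{CM}; see also Piazza and Schick \cite[Section 13]{PS}. A separate argument
is then needed to see that, for $h\neq e$, the extended trace vanishes on the
image of the assembly map. In \cite{Gong,Sam} it comes from \cite{WY}, and uses
the algebraic assembly map over the Schatten ideals together with cyclic
cocycles. In \cite{XY} one uses geometric $K$-homology and index idempotents of
small propagation for Dirac operators.

We need neither step. We never extend $\tau_h$ beyond matrices over the group
ring, and we never compute the trace of an index. Besides the definition of
$K_0$, we use the naturality of the assembly map, the Chern character and the
K\"unneth formula.

Several ingredients are borrowed. Identity \eqref{power} below is a form of the
Calder\'on--Fedosov index formula (see \cite[Section 19.1]{Hor}). Playing the
linear growth of supports against the exponential decay of norms is familiar
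from band matrices \cite{DMS}. The choice of an element of maximal order in
Proposition~\ref{independent} is the argument of \cite{WY,Gong,Sam}. The
homological fact in Lemma~\ref{diagonal} is the one behind the classical
cup-length bound for Lusternik--Schnirelmann category. Chatterji and Mislin
\cite{ChM} replaced analysis by naturality in their proof of Atiyah's
$L^2$-index theorem, by embedding $G$ in an acyclic group. We use the powers
$G^n$, because they preserve the growth condition. We have not found this use of
the powers in the literature.

The remaining sections are as follows.
\begin{itemize}
\item Section~\ref{frameworkproof} deduces Theorem~\ref{framework} from a
relation among the diagonal embeddings of $G$.
\item Section~\ref{traces} shows that $G^{fin}\cap G^{sub}$ is independent.
\item Section~\ref{mainproof} combines the two to prove Theorem~\ref{main}, and
records the consequence for structure groups.
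\end{itemize}

\section{Proof of Theorem~\ref{framework}}\label{frameworkproof}

Write $\mu_r$ for the reduced assembly map. For a CW complex $Y$, let $K_0(Y)$
be its $K$-homology with compact supports. We use two standard facts.

\begin{enumerate}
\item[(a)] There is an identification $K_0^G(EG)=K_0(BG)$ under which $\mu_r$ is
the pairing with the Mishchenko bundle $\mathcal{L}_G=EG\times_G C^*_rG$. That
is, if $X\subseteq BG$ is a finite subcomplex and $x\in K_0(X)$, then $\mu_r(x)$
is the Kasparov product of $[\mathcal{L}_G|_X]\in K_0(C(X)\otimes C^*_rG)$ with
$x$. See \cite[Corollary 1.4]{KP}, and also \cite{Land}.
\item[(b)] The Chern character is an isomorphism
$K_0(Y)\otimes\mathbb{Q}\cong\bigoplus_{j\geq0}H_{2j}(Y;\mathbb{Q})$, natural in
the CW complex $Y$ \cite{BD,Dold}.
\end{enumerate}

An injective homomorphism $\phi:G\rightarrow H$ of countable groups extends to
the reduced $C^*$-algebras, and
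$(B\phi)^*\mathcal{L}_H\cong\mathcal{L}_G\otimes_\phi C^*_rH$. So (a) gives the
usual naturality formula
\begin{equation}\label{natural}
\phi_*\mu_r(x)=\mu_r(\phi_*x),\qquad x\in K_0(BG).
\end{equation}

For $I\subseteq\{1,\ldots,n\}$, define an injective homomorphism
\[
\Delta_I:G\rightarrow G^{n+1},\qquad \Delta_I(g)=(g,u_1,\ldots,u_n),\qquad
u_i=\begin{cases} g&\text{if } i\in I,\\ e&\text{if } i\notin I.\end{cases}
\]
For $I=\{1,\ldots,n\}$ this is the diagonal $\Delta$. The next lemma gives a
relation that every class in the image of $\mu_r$ satisfies.

\begin{Lemma}\label{diagonal}
If $z\in\Image\mu_r$, then for all sufficiently large $n$,
\[
\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{n-|I|}(\Delta_I)_*z=0
\quad\text{in } K_0(C^*_r(G^{n+1}))\otimes\mathbb{Q}.
\]
\end{Lemma}

\begin{proof}
Write $z=\mu_r(x)$, and let $n\geq1$ exceed the degrees of the finitely many
nonzero components of $\operatorname{ch}(x)$. By \eqref{natural} and (b), it is
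enough to show that $\sum_I(-1)^{n-|I|}(\Delta_I)_*$ vanishes on
$H_j(BG;\mathbb{Q})$ for $j<n$.

Let $\varepsilon$ be the endomorphism of $H_*(BG;\mathbb{Q})$ induced by the
trivial homomorphism $G\rightarrow G$. Under the K\"unneth isomorphism
$H_*(B(G^{n+1});\mathbb{Q})=H_*(BG;\mathbb{Q})^{\otimes(n+1)}$, we have
\[
\sum_I(-1)^{n-|I|}(\Delta_I)_*
=\big(1\otimes(1-\varepsilon)^{\otimes n}\big)\circ\Delta_* ,
\]
as one sees by expanding the right hand side. A tensor product of homogeneous
classes with total degree less than $n$ has a factor of degree $0$ among its
last $n$ factors. That factor is killed by $1-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{framework}]
The class $[1]=[p_e]$ is the image under $\mu_A$ of the class of a point.
Conversely, suppose that $\sum_{i=0}^s c_i[p_{g_i}]\in\Image\mu_A$, where
$c_i\in\mathbb{Z}$ and $g_0=e,g_1,\ldots,g_s\in S$ are pairwise inequivalent.
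Both equalities follow once we show that $c_j=0$ for all $j\geq1$.

After mapping to $K_0(C^*_rG)$, we may assume that $A=C^*_rG$. Since
$\Delta_I(p_g)=p_{\Delta_I(g)}$, Lemma~\ref{diagonal} gives an $n$ such that
\[
\sum_{i=0}^s\ \sum_{I\subseteq\{1,\ldots,n\}}
(-1)^{n-|I|}\,c_i\,[p_{\Delta_I(g_i)}]=0
\quad\text{in } K_0(C^*_r(G^{n+1}))\otimes\mathbb{Q}.
\]
All the elements $\Delta_I(g_i)$ lie in the independent set $S^{n+1}$. Hence the
coefficients belonging to any one equivalence class add up to zero.

Fix $j\geq1$, and suppose that $\Delta_I(g_i)\simfin\Delta(g_j)$. The first
coordinate gives $g_i\simfin g_j$, so $i=j$. Since $g_j\neq e$, the other
coordinates give $I=\{1,\ldots,n\}$. Thus only one term belongs to the class of
$\Delta(g_j)$, and its coefficient is $c_j$. So $c_j=0$.
\end{proof}

\section{Trace Functions}\label{traces}

In this section $G$ is finitely generated, and $\lVert\cdot\rVert$ is the norm
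of $M_m(C^*_rG)$. For $h\in G$ and $c=\sum_g c_g\,g\in M_m(\mathbb{C}G)$, with
$c_g\in M_m(\mathbb{C})$, put
\[
\tau_h(c)=\sum_{g\in C(h)}\Tr(c_g).
\]
This is a trace, because $fg$ and $gf$ are conjugate for all $f,g\in G$. It is
additive on block sums. Each entry of $c_g$ is a matrix coefficient of the
operator $c$ on $\ell^2(G)^m$, so $|\Tr(c_g)|\leq m\lVert c\rVert$. Therefore
\begin{equation}\label{bound}
|\tau_h(c)|\leq m\,|C(h)\cap B_l|\,\lVert c\rVert
\qquad\text{if $c$ is supported in $B_l$.}
\end{equation}

The following lemma takes the place of the smooth subalgebra.

\begin{Lemma}\label{invariance}
Let $h\in G^{sub}$, and let $p,q$ be projections in matrix algebras over
$\mathbb{C}G$. If $[p]=[q]$ in $K_0(C^*_rG)$, then $\tau_h(p)=\tau_h(q)$.
\end{Lemma}

\begin{proof}
Adding the same identity block to $p$ and $q$, and padding with zeros, does not
change $\tau_h(p)-\tau_h(q)$. So we may assume that $p=v^*v$ and $q=vv^*$ for
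some $v\in M_m(C^*_rG)$. Then $v=qvp$. Since $\mathbb{C}G$ is dense, we can
choose $w\in qM_m(\mathbb{C}G)p$ so close to $v$ that
\[
a=p-w^*w\qquad\text{and}\qquad b=q-ww^*
\]
both have norm at most $1/2$. As $w=qwp$, for every $k\geq1$ we have
\[
a^k=p+\sum_{j=1}^k(-1)^j\binom{k}{j}(w^*w)^j,\qquad
b^k=q+\sum_{j=1}^k(-1)^j\binom{k}{j}(ww^*)^j .
\]
The trace property gives $\tau_h((w^*w)^j)=\tau_h((ww^*)^j)$ for $j\geq1$, and
hence
\begin{equation}\label{power}
\tau_h(p)-\tau_h(q)=\tau_h(a^k)-\tau_h(b^k).
\end{equation}
Choose an integer $R\geq1$ such that $a$ and $b$ are supported in $B_R$. Then
$a^k$ and $b^k$ are supported in $B_{kR}$, so \eqref{bound} and \eqref{power}
give
\[
|\tau_h(p)-\tau_h(q)|\leq 2m\,|C(h)\cap B_{kR}|\,2^{-k}.
\]
Since $h\in G^{sub}$, the right hand side tends to $0$ as $k\to\infty$.
\end{proof}

We now apply the lemma to block sums of the projections $p_g$.

\begin{Prop}\label{independent}
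The set $G^{fin}\cap G^{sub}$ is independent.
\end{Prop}

\begin{proof}
Suppose that $\sum_{i=1}^s c_i[p_{g_i}]=0$ in $K_0(C^*_rG)$, where $s\geq1$, the
integers $c_i$ are nonzero, and the $g_i\in G^{fin}\cap G^{sub}$ are pairwise
inequivalent. Number them so that $h=g_1$ has maximal order. Move the negative
terms to the other side, form block sums, and apply Lemma~\ref{invariance}. We
get
\[
0=\sum_{i=1}^s c_i\,\tau_h(p_{g_i})
=\sum_{i=1}^s c_i\,\frac{|C(h)\cap\langle g_i\rangle|}{|\langle g_i\rangle|}.
\]
By maximality of the order, a conjugate of $h$ that lies in $\langle g_i\rangle$
generates $\langle g_i\rangle$, and this forces $i=1$. So the term $i=1$ is the
only nonzero term, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main} and its applications}\label{mainproof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first inequality holds because $G^{pol}\subseteq G^{sub}$, and the second is
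Proposition~\ref{independent}. The third holds because $K_0^{fin}(C^*G)$ maps
onto $K_0^{fin}(C^*_rG)$. The fourth holds because $K_0^{fin}(C^*G)$ is
generated by one element for each equivalence class in $G^{fin}$.

Let $S$ be either of the two sets in the statement; it contains $e$. Generate
$G^n$ by the generators of its factors. The conjugacy class of
$(h_1,\ldots,h_n)$ is $C(h_1)\times\cdots\times C(h_n)$, so it has at most
$\prod_i|C(h_i)\cap B_l|$ elements of length at most $l$. Hence
$S^n\subseteq(G^n)^{fin}\cap(G^n)^{sub}$. By Proposition~\ref{independent} for
the group $G^n$, the set $S^n$ is independent. Theorem~\ref{framework} now gives
the two remaining equalities.
\end{proof}

\subsection{Applications}
Let $M$ be a compact oriented manifold of dimension $4k-1$, with $k>1$, and let
$G=\pi_1(M)$. Weinberger and Yu \cite[Section 3]{WY} prove that the structure
group $S(M)$ has rank at least $s$ whenever there are
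$g_1,\ldots,g_s\in G^{fin}\setminus\{e\}$ whose classes $[p_{g_i}]$ generate a
subgroup of $K_0(C^*G)$ that has rank $s$ and meets the image of the assembly
map trivially. This yields the bound of \cite{Sam}, with $\mathcal{F}^{sub}_G$
in place of $\mathcal{F}^{pol}_G$.

\begin{Cor}
For such a manifold, $\rank S(M)\geq\mathcal{F}^{sub}_G-1$.
\end{Cor}

\begin{proof}
Take any finite family of pairwise inequivalent elements of
$(G^{fin}\cap G^{sub})\setminus\{e\}$. It satisfies the conditions above by
Proposition~\ref{independent} and Theorem~\ref{main}.
\end{proof}

\end{document}
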